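\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfd}{d_{dF}}
\newcommand{\snap}[2]{\lfloor #1\rfloor_{#2}}

\title{A Simple Streaming Oracle for Discrete Fr\'echet Distance Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser and Filtser proved that a curve $P$ in $\R^d$, arriving as a stream, can be summarized in $O(\frac1\eps)^{kd}\log\eps^{-1}$ space so that its discrete Fr\'echet distance to any $k$-point query curve can be $(1+\eps)$-approximated in $\tilde O(kd)$ time. We give a short and elementary proof of this theorem. The algorithm keeps $k$ points of $P$ by repeatedly contracting a shortest edge, and stores lookup tables at a few distance scales. At all other scales, a single greedy walk is already accurate enough.

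One more pointer per node of the tables brings the query time down to $O(kd)$, which answers a question from the same paper.
\end{abstract}

\section{Introduction}

The discrete Fr\'echet distance compares two sequences of points while respecting their order. For sequences of lengths $m$ and $k$ in $\R^d$, the dynamic program of Eiter and Mannila~\cite{EM94} computes it in $O(mkd)$ time. When one long curve $P$ is to be compared with many short curves, it pays to replace $P$ by a \emph{$(1+\eps)$-distance oracle}. This is a data structure that receives a curve $Q$ with at most $k$ points, and returns a value between $\dfd(P,Q)$ and $(1+\eps)\dfd(P,Q)$. We consider the streaming setting, where $P$ is read once and is too long to be stored.

Driemel, Psarros and Schmidt~\cite{DPS19} gave the first streaming oracle. For fixed $k$, $d$ and $\eps$, its space and query time are polylogarithmic in $m$. Filtser and Filtser~\cite{FF} removed the dependence on $m$, and obtained $O(\frac1\eps)^{kd}\log\eps^{-1}$ space with $\tilde O(kd)$ query time. Later work on related questions includes streaming simplification under the continuous Fr\'echet distance~\cite{CHJ25}, and a static $2$-approximate oracle of size $O(k)$ for curves on the line~\cite{Bla26}.

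The only proof of the theorem of Filtser and Filtser that we know of is the original one, which has three layers. The first is a static oracle for curves with $k$ points. It distinguishes four cases according to a rough estimate of the distance, obtained from the algorithm of Chan and Rahmati~\cite{CR18} and from well-separated pair decompositions. The second is a $(1+\eps)$-approximate simplification of the stream, maintained by parallel copies of an algorithm based on minimum enclosing balls and $\eps$-kernels. The third is a family of lookup tables that restart at a larger radius whenever they become empty, with an induction that controls the error over successive restarts.

\paragraph{Our results.}
We prove the theorem for all $k$, $d$ and $\eps$, with the same space bound and $O(kd\log 2k)$ query time (Theorem~\ref{thm:main}). The first layer is replaced by one lemma about the greedy walk. The second is replaced by the rule ``append the new point and contract a shortest edge''. In the third, each table stays at one radius, so no error accumulates. We use only the basic properties of $\dfd$, the volume of a ball, and hashing.

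We then reduce the query time to $O(kd)$ (Theorem~\ref{thm:linear}). Whether this is possible was asked in \cite[Section~4.3]{FF}, already for the static case with $m=k$. Table~\ref{tbl:results} compares the bounds. The other results of~\cite{FF}, such as those on simplification and on subcurve queries, are neither used nor reproved here.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Space & Query time & Reference\\ \hline\hline
$\log^2 m\cdot k^k\cdot O(\frac{\log m}{\eps})^{kd}\cdot\log^k(\frac{\log m}{\eps})$ & $O(k^4d\log^2\frac m\eps)$ & \cite{DPS19}\\ \hline
$O(\frac1\eps)^{kd}\log\eps^{-1}$ & $\tilde O(kd)$ & \cite{FF}\\ \hline
$O(\frac1\eps)^{kd}\log\eps^{-1}$ & $O(kd\log 2k)$ & Theorem~\ref{thm:main}\\ \hline
$O(\frac1\eps)^{kd}\log\eps^{-1}$ & $O(kd)$ & Theorem~\ref{thm:linear}\\ \hline
\end{tabular}
\caption{Streaming $(1+\eps)$-distance oracles.}\label{tbl:results}
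\end{table}

\paragraph{Ideas taken from earlier work.}
Tables of all grid curves near a given curve, and the bound on their size, are due to Filtser, Filtser and Katz~\cite{FFK20}. We keep three ideas of~\cite{FF}: such a table can be updated point by point, it can be started from a short substitute for the past stream, and tables are needed only at scales near the error or an edge length of a simplification. The greedy walk was analyzed by Bringmann and Mulzer~\cite{BM16}, who showed that its approximation ratio is exponential in the number of points. Lemma~\ref{lem:greedy} adapts their separation of long and short edges. It refers to the edges of only one of the two curves, and it records the additive error. Simplifying a stream by appending a point and deleting a cheapest vertex is the scheme of Abam et al.~\cite{ABHZ10}, and the pigeonhole argument in Lemma~\ref{lem:simp} appears in~\cite{DPS19}. The pointers of Section~\ref{sec:linear} are modeled on the failure links of Aho and Corasick~\cite{AC75}.

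\section{Preliminaries}

A \emph{curve} is a finite sequence $X=(X[1],\dots,X[n])$ of points in $\R^d$, called its vertices. We write $|X|=n$, denote prefixes by $X[1,j]$, and denote concatenation by $\circ$. An \emph{edge} is a pair of consecutive vertices, and its length is their Euclidean distance. Repeated points are allowed. Throughout, $k,d\ge1$ and $\eps\in(0,\frac14)$ are given, and
\[
\eta=\eps/16 .
\]

\paragraph{The discrete Fr\'echet distance.}
A \emph{walk} along $X$ and $Y$ is a sequence of index pairs from $(1,1)$ to $(|X|,|Y|)$, in which every step increases one or both indices by $1$. It \emph{matches} $X[i]$ with $Y[j]$ if it visits $(i,j)$, and its \emph{cost} is the largest distance between matched vertices. The minimum cost of a walk is $\dfd(X,Y)$. For the empty curve we set $\dfd(\emptyset,\emptyset)=0$, and its distance to any other curve is $\infty$.

We use two standard facts~\cite{EM94}. The function $\dfd$ satisfies the triangle inequality, and, by considering the last step of a walk,
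\begin{equation}\label{eq:dp}
\dfd(X\circ p,V\circ w)=\max\Big\{\|p-w\|,\ \min\big\{\dfd(X,V),\ \dfd(X,V\circ w),\ \dfd(X\circ p,V)\big\}\Big\}.
\end{equation}
In particular, $\dfd(X\circ p,V\circ p)\le\dfd(X,V)$.

\paragraph{Uniform grids.}
A \emph{scale} is a number $r=2^i$ with $i\in\Z$. Its grid is $G_r=\frac{\eta r}{\sqrt d}\,\Z^d$, whose cells have diameter $\eta r$. Rounding every coordinate of a curve $Q$ down to this grid gives a curve $\snap Qr$ with $\dfd(Q,\snap Qr)\le\eta r$. The usual volume argument, included in Appendix~\ref{app:grid}, gives the following bound.

\begin{claim}\label{clm:grid}
A ball of radius $2r$ contains at most $N=(13/\eta)^d$ points of $G_r$.
\end{claim}

\paragraph{The model.}
As in~\cite{FF}, space is counted in words, a word holds a real number or an integer grid coordinate, and arithmetic and rounding take constant time. Perfect hashing~\cite{FKS84} stores $n$ integer keys in $O(n)$ space and expected time, and supports lookups in constant worst-case time. We store a set of grid curves as a prefix tree on their integer coordinates, with the children of each node hashed. A curve with at most $k$ vertices then takes $O(kd)$ space, and is looked up in $O(kd)$ time.

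\section{Paper Overview}

Suppose that we know a scale $r$ slightly larger than $\dfd(P,Q)$. Then it suffices to look up $\snap Qr$ in a table that lists the grid curves within distance $r$ of $P$, together with their distances. Such a table is small and can be maintained in the stream (Section~\ref{sec:table}). However, there are infinitely many scales, and we do not know which one a query needs.

Both difficulties are resolved by a $k$-vertex simplification $\Pi$ of $P$ (Section~\ref{sec:simp}) and the greedy walk along $\Pi$ and $Q$ (Section~\ref{sec:greedy}). This walk always determines $\dfd(P,Q)$ up to a factor of $6^k$, which leaves only $O(k)$ scales to search. Moreover, it gives a $(1+\eps)$-approximation unless $r$ is close to the error bound of $\Pi$ or to one of its edge lengths. We keep tables for these $O(k\log\frac k\eps)$ exceptional scales. When a scale becomes exceptional, the previous $\Pi$ is still an accurate copy of the past stream at that scale, so the missing table can be built from it. Section~\ref{sec:oracle} carries this out.

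\begin{restatable}{theorem}{mainthm}\label{thm:main}
For all $k,d\ge1$ and $\eps\in(0,\frac14)$, a $(1+\eps)$-distance oracle for a curve in $\R^d$ can be maintained in the stream using $O(\frac1\eps)^{kd}\log\eps^{-1}$ space. At any point of the stream, it answers a query with at most $k$ vertices in $O(kd\log 2k)$ time.
\end{restatable}

Section~\ref{sec:linear} shows that a lookup which fails at one scale can be resumed at the next.

\begin{restatable}{theorem}{linearthm}\label{thm:linear}
The query time in Theorem~\ref{thm:main} can be reduced to $O(kd)$, with the same space bound.
\end{restatable}

\section{Tables and greedy walks}

\subsection{Table of a curve}\label{sec:table}

The \emph{table} $T_r(X)$ of a curve $X$ at scale $r$ consists of all curves $W$ with at most $k$ vertices, all in $G_r$, such that $\dfd(X,W)\le r$. Each is stored with the value $\dfd(X,W)$. Thus $T_r(\emptyset)$ holds only the empty curve, with value $0$.

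\begin{lemma}\label{lem:table}
The table $T_r(X)$ has at most $(4N)^k$ entries. Given only $T_r(X)$ and a point $p$, one can compute $T_r(X\circ p)$ in $O(kd\,(4N)^k)$ space.
\end{lemma}

\begin{proof}
If the table is nonempty, fix an entry $W_0$. Every entry $W$ has a walk of cost at most $2r$ with $W_0$. For each vertex of $W$, record the first index of $W_0$ matched with it. This gives a nondecreasing sequence of at most $k$ numbers from $\{1,\dots,k\}$, and there are $\binom{2k}{k}\le4^k$ such sequences. Given the sequence, Claim~\ref{clm:grid} leaves at most $N$ choices for each vertex of $W$.

We compute the entries of $T_r(X\circ p)$ in order of increasing length. By~\eqref{eq:dp}, a grid curve $V\circ w$ with at most $k$ vertices is an entry exactly when $\|p-w\|\le r$ and at least one of
\[
V\in T_r(X),\qquad V\circ w\in T_r(X),\qquad V\in T_r(X\circ p)
\]
holds. The minimum in~\eqref{eq:dp} is then attained by a stored value, because the values that are not stored exceed $r$. So the new entries and their values can be generated from the old table, the shorter new entries, and the grid points within distance $r$ of $p$.
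\end{proof}

\subsection{The greedy walk}\label{sec:greedy}

Let $\Pi$ and $Q$ be nonempty curves with at most $k$ vertices each. The \emph{greedy walk} starts at $(1,1)$. Among the at most three available steps, it always takes one that leads to a closest pair of vertices. Its cost $g(\Pi,Q)$ is at least $\dfd(\Pi,Q)$, and is computed in $O(kd)$ time.

\begin{lemma}\label{lem:greedy}
For $t\ge0$, let $S(t)$ be the total length of those edges of $\Pi$ whose length is at most $2t$.
\begin{enumerate}
\item[(a)] If $\dfd(\Pi,Q)+S(t)\le t$, then $g(\Pi,Q)\le t$.
\item[(b)] In all cases, $g(\Pi,Q)\le3^{k-1}\dfd(\Pi,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta=\dfd(\Pi,Q)$.

(a) Cut $\Pi$ at the edges longer than $2t$ into blocks $\Pi_1,\dots,\Pi_s$. No vertex of $Q$ is within distance $\Delta\le t$ of both ends of such an edge, so an optimal walk advances in $Q$ whenever it crosses one. This cuts $Q$ into nonempty blocks $Q_1,\dots,Q_s$, where each vertex of $Q_b$ is within distance $\Delta$ of some vertex of $\Pi_b$.

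Two vertices in the same block of $\Pi$ are at distance at most $S(t)$. Two vertices in adjacent blocks are at distance more than $2t-S(t)$, since exactly one edge between them is longer than $2t$. Hence, for $x\in\Pi_a$ and $y\in Q_b$,
\begin{align*}
\|x-y\|&\le S(t)+\Delta\le t &&\text{if } a=b,\\
\|x-y\|&>2t-S(t)-\Delta\ge t &&\text{if } |a-b|=1.
\end{align*}
Consider a pair with $a=b$, other than the final pair. Every step from it leads to a pair with $|a-b|\le1$. Some step preserves $a=b$: advance inside a block that is not yet finished, or advance in both curves if both blocks are finished. By the two inequalities, the greedy walk takes a step that preserves $a=b$. It starts with $a=b=1$, so its cost is at most $t$.

(b) Start with $t=\Delta$. As long as some edge of length at most $2t$ has not been used, add its length to $t$. There are at most $k-1$ additions, and each at most triples $t$. At the end $t=\Delta+S(t)$, and (a) applies.
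\end{proof}

\section{Curve simplification in the stream}\label{sec:simp}

From now on, $P$ denotes the curve read so far. We maintain a subsequence $\Pi$ of $P$ with at most $k$ vertices, and a nondecreasing number $\delta$. After the first point, $\Pi=P$ and $\delta=0$. Each further point $p$ is handled as follows.

\begin{quote}
\texttt{Contract}$(p)$: Append $p$ to $\Pi$. If $\Pi$ now has $k+1$ vertices, find a shortest edge, say of length $\ell$, delete its later endpoint, and set $\delta\leftarrow\max\{\delta,\ell\}$.
\end{quote}

\begin{lemma}\label{lem:simp}
We have $\dfd(P,\Pi)\le k\delta$. Moreover, $\delta\le2\dfd(P,Q)$ for every curve $Q$ with at most $k$ vertices.
\end{lemma}

\begin{proof}
The first point is never deleted. Let the \emph{representative} of a point of $P$ be the last vertex of $\Pi$ that appears no later than it in the stream. Matching every point with its representative gives a walk along $P$ and $\Pi$. On arrival, a point is its own representative, at position at most $k+1$ in $\Pi$. The position of its representative never increases. Whenever the representative is deleted, it is replaced by its predecessor, which is within distance $\delta$ of it and one position earlier. This can happen at most $k$ times, so the walk costs at most $k\delta$.

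If $\delta>0$, consider the moment at which $\delta$ received its value. It provides a subsequence of $k+1$ points of $P$ whose consecutive distances are all at least $\delta$. Assign to each of them the first vertex of $Q$ matched with it in an optimal walk along $P$ and $Q$. The assignment is monotone and $|Q|\le k$, so two consecutive points receive the same vertex. Hence $\delta\le2\dfd(P,Q)$.
\end{proof}

\section{Distance oracle in the stream}\label{sec:oracle}

Scales below $\delta$ are ignored. A scale $r\ge\delta$ is \emph{idle} if
\begin{equation}\label{eq:idle}
k\delta\le\eta r\qquad\text{and}\qquad\text{no edge of $\Pi$ has length in }(\eta r/k,\ 2r],
\end{equation}
and is \emph{active} otherwise. An active scale lies in one of at most $k$ intervals $[\ell/2,\ k\ell/\eta)$, where $\ell$ is $\delta$ or the length of an edge of $\Pi$. So there are $O(k\log\frac k\eta)$ active scales.

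\paragraph{The data structure.}
We store $\Pi$, $\delta$, and one table for each active scale. After the first point, no scale is active. When a further point $p$ arrives:
\begin{enumerate}
\item Set $\Pi_{\rm old}\leftarrow\Pi$ and run \texttt{Contract}$(p)$.
\item Discard the tables of the scales that are no longer active. For each scale $r$ that has just become active, build $T_r(\Pi_{\rm old})$ from $T_r(\emptyset)$, one vertex at a time, using Lemma~\ref{lem:table}.
\item Extend every table by the point $p$, using Lemma~\ref{lem:table}.
\end{enumerate}

\begin{lemma}\label{lem:invariant}
The table of each active scale $r$ equals $T_r(P_r)$ for some curve $P_r$ with $\dfd(P,P_r)\le\eta r$.
\end{lemma}

\begin{proof}
Suppose that $r$ becomes active on the arrival of $p$. Since $\delta$ never decreases, $r$ was idle just before. By Lemma~\ref{lem:simp} and~\eqref{eq:idle}, $\Pi_{\rm old}$ is within distance $\eta r$ of the stream preceding $p$. For as long as $r$ stays active, the same points are appended to both curves, which does not increase their distance.
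\end{proof}

\paragraph{The query algorithm.}
Let $Q$ be a query. To \emph{probe} an active scale $r$, look up $\snap Qr$ in its table. If it is there, the probe \emph{succeeds} and yields the estimate $E_r=\dfd(P_r,\snap Qr)+2\eta r$. The query is answered as follows.
\begin{enumerate}
\item Compute $U=g(\Pi,Q)+k\delta$, and the sorted list $L$ of active scales in $[6^{-k}U,\ 4U]$.
\item Run a binary search on $L$. Probe the middle scale, and continue with the smaller scales if the probe succeeds and with the larger ones if it fails, until no scales remain.
\item Return the minimum of $U$ and the estimates obtained.
\end{enumerate}

\paragraph{Correctness.}
Let $D=\dfd(P,Q)$. For an active scale $r$, Lemma~\ref{lem:invariant} and the triangle inequality give $|\dfd(P_r,\snap Qr)-D|\le2\eta r$. As $2\eta\le\frac12$, it follows that
\begin{equation}\label{eq:probe}
\text{every probe with $r\ge2D$ succeeds,}\qquad\text{and every estimate satisfies } D\le E_r\le D+4\eta r .
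\end{equation}
By Lemma~\ref{lem:simp} and Lemma~\ref{lem:greedy}(b),
\begin{equation}\label{eq:U}
D\ \le\ U\ \le\ 3^{k-1}(D+k\delta)+k\delta\ \le\ 3^{k-1}(4k+1)D\ \le\ 6^kD .
\end{equation}
So the answer is at least $D$, and it is $0$ if $D=0$. Assume that $D>0$, and let $r^*$ be the scale with $2D\le r^*<4D$. By Lemma~\ref{lem:simp} we have $r^*\ge\delta$, so $r^*$ is either active or idle.

\begin{description}
\item[Case 1: $r^*$ is active.] By~\eqref{eq:U}, $r^*$ belongs to $L$. By~\eqref{eq:probe}, probes fail only below $r^*$, so the binary search can eliminate $r^*$ only through a successful probe of some $r\le r^*$. This probe yields $E_r\le D+4\eta r^*$.

\item[Case 2: $r^*$ is idle.] Set $t=D+2\eta r^*\le r^*$. By~\eqref{eq:idle}, every edge of $\Pi$ of length at most $2t$ has length at most $\eta r^*/k$, so $S(t)\le\eta r^*$. Also, $\dfd(\Pi,Q)\le D+k\delta\le D+\eta r^*$. Lemma~\ref{lem:greedy}(a) gives $g(\Pi,Q)\le t$, and hence $U\le D+3\eta r^*$.
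\end{description}
In both cases the answer is at most $D+4\eta r^*\le(1+16\eta)D=(1+\eps)D$.

\paragraph{Space and query time.}
At any moment, including during an update, we hold $O(k\log\frac k\eta)$ tables of $O(kd\,(4N)^k)$ words each. Since $4^k$ and polynomial factors in $kd$ are $2^{O(kd)}$, the total is $O(\frac1\eps)^{kd}\log\eps^{-1}$.

A query computes $U$ in $O(kd)$ time. The list $L$ has $O(k)$ members, and is read off the sorted list of all active scales in $O(k)$ time.\footnote{To find where $L$ starts, find the first active scale that is at least $6^{-k}U$ in each of the at most $k$ intervals $[\ell/2,k\ell/\eta)$. The active scales of one interval are consecutive powers of two, spanning a ratio of at most $2k/\eta$. So this takes a division, a rounding, and one access to an array of $O(k/\eta)$ precomputed integer logarithms.} The search makes $O(\log 2k)$ probes, each in $O(kd)$ time. This completes the proof.

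\mainthm*

\section{Linear query time}\label{sec:linear}

The binary search reads $Q$ anew in every probe. To avoid this, we link the prefix trees of consecutive active scales.

\paragraph{The data structure.}
Let $r<r'$ be consecutive active scales. If $W$ is in the table of $r$, then $\snap W{r'}$ is in the table of $r'$. Indeed, $r\le r'/2$, so
\[
\dfd(P_{r'},\snap W{r'})\le\dfd(P_{r'},P)+\dfd(P,P_r)+\dfd(P_r,W)+\eta r'\le2\eta r'+(1+\eta)r\le r' .
\]
Therefore, for every prefix $V$ of an entry in the table of $r$, we can store a pointer from the node of $V$ to the node of $\snap V{r'}$ in the tree of $r'$. Each tree has a root even if its table is empty, and the root points to the next root. The pointers are recomputed after every update, and increase the space by a constant factor.

\paragraph{The query algorithm.}
Compute $U$ and $L$ as before, and return $U$ if $L$ is empty. Otherwise, scan $L$ upwards, keeping a scale $r$, an index $j$, and the node of $\snap{Q[1,j]}r$ in the tree of $r$. Start with $j=0$, at the root of the first scale of $L$, and repeat the following.
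\begin{itemize}
\item If $j<|Q|$ and the current prefix continues with $\snap{Q[j+1]}r$ in the tree, descend to that node and increase $j$.
\item If $j=|Q|$ and the current node is an entry of the table, return $\min\{U,E_r\}$.
\item Otherwise the probe of $r$ fails. Return $U$ if $r$ is the last scale of $L$, and follow the pointer to the next scale if it is not.
\end{itemize}

\paragraph{Correctness and running time.}
The grids are nested and rounding is downwards, so $\snap{\snap xr}{r'}=\snap x{r'}$. A pointer therefore leads to the node of $\snap{Q[1,j]}{r'}$, as required. The scan thus finds the smallest scale of $L$ whose probe succeeds, if there is one. In Case~1 this scale is at most $r^*$, and the rest of the analysis is unchanged. There are at most $k$ descents, each taking $O(d)$ time, and at most $|L|=O(k)$ pointers are followed.

\linearthm*

\begin{remark}
\normalfont
Each point of the stream is processed in $O(\frac1\eps)^{kd}\log\eps^{-1}$ expected time. An update applies Lemma~\ref{lem:table} at most $k+1$ times per active scale. By the count in that lemma, a table has at most $4^kN^{k-1}$ entries with fewer than $k$ vertices. Each is tried with the at most $N$ grid points within distance $2r$ of $\snap pr$, which can be listed coordinate by coordinate in $O(dN)$ time. Finally, each pointer costs one lookup.
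\end{remark}

\appendix
\section{Proof of Claim~\ref{clm:grid}}\label{app:grid}

Assign to each grid point in the ball the cell of which it is the lowest corner. These cells have disjoint interiors and volume $(\eta r/\sqrt d)^d$ each, and they lie in the concentric ball of radius $3r$. Since $\Gamma(x+1)\ge(x/e)^x$, that ball has volume
\[
\frac{\pi^{d/2}(3r)^d}{\Gamma(\frac d2+1)}\le\left(\frac{3r\sqrt{2\pi e}}{\sqrt d}\right)^{d}.
\]
The number of cells is therefore at most $(3\sqrt{2\pi e}/\eta)^d\le(13/\eta)^d$. \qed

\end{document}
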